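\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Global Bifurcation and the Threshold of Chaos\\ in Tabu Learning Neuron Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the global dynamics of tabu learning neuron models for a class of sigmoidal activation functions that includes $\tanh$. We first prove that a single neuron with more than one equilibrium has at most three limit cycles, for every constant input. In the case of three equilibria, this proves that the list of phase portraits conjectured by Treskov and Volokitin is complete. For an odd activation function and zero input, we determine the limit cycles for all parameter values. This extends the local Hopf theorem of Li, Chen, Liao and Yu to a global bifurcation diagram. We then locate the exact threshold of chaos in terms of the learning rate $\beta$ and the memory decay rate $\alpha$. If $\beta\le\alpha^2$, every network with symmetric weights approaches its equilibria. If $\beta>\alpha^2$, a Smale horseshoe occurs in a network of two symmetrically coupled neurons, and in one neuron with an arbitrarily weak sinusoidal input. No proof uses numerical computation. \medskip

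{\bf Keywords:} Tabu learning, neural network, limit cycle, global bifurcation, chaos
\end{abstract}

\section{Introduction}

A neuron that excites itself and is slowly inhibited by its own past activity can rest, switch or oscillate. Local bifurcation theory tells where small oscillations begin. To understand or design a network of such neurons, one also needs to know how many oscillations coexist, which of them attract, and when coupling produces chaos.

Tabu learning [Beyer \& Ogier, 1991] adds such a fading inhibition to a Hopfield network, so that the state leaves local minima of the energy. In [Li et al., 2005], a Hopf bifurcation was proved for one neuron with zero input, and chaos was observed numerically in an excited neuron and in two-neuron models. A discrete-time version was analyzed in [Xiao \& Cao, 2008], and coexisting attractors were shown by simulations and circuits in [Bao et al., 2020; Zhu et al., 2021]. With unit decay rate and a logistic activation function, the single neuron is also the planar model of [Giannakopoulos \& Oster, 1997]. In [Treskov \& Volokitin, 2001], three nested limit cycles were found in that model around a unique equilibrium. The same paper lists fifteen phase portraits up to symmetry, eleven of them with three equilibria, and suggests that there are no others. We know of no proved upper bound for the number of cycles when the neuron has several equilibria.

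The single neuron is a Li\'enard system. Its symmetric cubic analogue was studied globally in [Khibnik et al., 1998; Chen \& Chen, 2015]. Two-cycle theorems were recently obtained for classical quintic systems in [OpenAI, 2026] and for general systems in [Cao et al., 2026]. They concern a single potential well, and so do not cover cycles around three equilibria. Our comparison of divergence integrals on nested arcs follows the technique of [Dumortier \& Li, 1996; Chen \& Chen, 2015]. The comparison of two branches in Subsection 3.3 goes back to [Coppel, 1989; Dumortier \& Rousseau, 1990], and the variables used there are close to the half-width and midpoint coordinates of [OpenAI, 2026; Cao et al., 2026].

This paper proves that a neuron with more than one equilibrium has at most three cycles, and that the eleven portraits are the only ones with three equilibria (Theorem 2). This holds for every input, every decay rate, and a whole class of activation functions. For the zero-input neuron of [Li et al., 2005] with an odd activation function in this class, the cycles are determined for all parameters (Theorem 3). For networks with symmetric weights, the line $\beta=\alpha^2$ is shown to separate convergence of all networks from chaos with two neurons (Theorems 1 and 5).

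Section 2 describes the network and proves convergence below the threshold. Section 3 treats the limit cycles of one neuron. Chaos is proved for an excited neuron in Section 4, and for two neurons in Section 5. Section 6 concludes.

\section{Tabu learning neural network}

For identical neurons and the linear proximity function, the network is
\begin{equation}\label{net}
C\dot u_i=-\frac{u_i}{R}+\sum_jT_{ij}V_j+I_i+J_i,\qquad
\dot J_i=-\alpha J_i-\beta V_i,\qquad V_i=f(u_i),
\end{equation}
with $\alpha,\beta>0$. By rescaling we take $C=R=f'(0)=1$. The ratio $\beta/\alpha^2$ below corresponds to $\beta f'(0)/(\alpha^2C)$ in the original units. We assume throughout:
\begin{itemize}
\item[(H)] $f$ is smooth and bounded, $f(0)=0$, $f'>0$, and $xf''(x)<0$ for $x\ne0$. Moreover, $f'''/f''$ is strictly decreasing on $(-\infty,0)$ and on $(0,\infty)$.
\end{itemize}
Thus $f'(x)<1$ for $x\neq0$, and $f'(\pm\infty)=0$. For $f=\tanh$ one has $f'''/f''=1/f-3f$, so (H) holds. It also holds for the normalized error function. Since $f$ is bounded, all solutions eventually enter one bounded set.

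Let $T$ be symmetric. We add two terms to the energy of [Hopfield, 1984]:
\[
E=-\frac12V\cdot TV-I\cdot V+\sum_i\int_0^{V_i}f^{-1}(s)\,ds+\frac{\beta}{2\alpha}\left(|V|^2+|D|^2\right),
\qquad D=V+\frac\alpha\beta J .
\]
Since $\dot D=\dot V-\alpha D$ and $J=\frac\beta\alpha(D-V)$,
\[
\dot E=-\dot u\cdot\dot V+\frac{2\beta}\alpha D\cdot\dot V-\beta|D|^2
=-\sum_if'(u_i)\Big(1-\frac{\beta}{\alpha^2}f'(u_i)\Big)\dot u_i^2-\frac\beta{\alpha^2}|\dot D|^2 .
\]
If $\beta\le\alpha^2$, then $\dot E\le0$. On a solution with $\dot E\equiv0$, one has $\dot u_i=0$ whenever $u_i\ne0$. Hence $u$ is constant, and then so is $J$. LaSalle's principle gives the following result. \medskip

{\bf THEOREM 1:} If $\beta\le\alpha^2$ and $T$ is symmetric, then every solution of (\ref{net}) approaches the set of equilibria, for any number of neurons and any constant inputs.

\section{Limit cycles in a tabu learning single neuron model}

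\subsection{Reduction to a Li\'enard system}

The single neuron, with self-weight $a>0$ and constant input $I$, is
\begin{equation}\label{one}
\dot x=-x+af(x)+y+I,\qquad \dot y=-\alpha y-\beta f(x).
\end{equation}
In the variables $x$ and $v=\dot x$, it becomes
\begin{equation}\label{lie}
\dot x=v,\qquad \dot v=-F'(x)v-g(x),
\end{equation}
where
\[
F=(1+\alpha)x-af(x),\qquad g=\alpha\big(x-Kf(x)-I\big),\qquad K=a-\beta/\alpha .
\]
The two nonlinearities are related by
\begin{equation}\label{rel}
g=\delta F+\kappa x-\alpha I,\qquad \delta=\frac{\alpha K}a,\qquad
\kappa=\frac{(1+\alpha)\beta}a-\alpha^2=\alpha\Big(1-\frac{(1+\alpha)K}a\Big).
\end{equation}
A \emph{cycle} means a nonconstant periodic orbit. An equilibrium $(e,0)$ is denoted by $e$.

\paragraph{Two integral identities.}
Put $Y=v+F(x)$, so that $\dot Y=-g$. On a cycle, or on a homoclinic loop of a saddle, one has $\oint g\,dt=\oint gv\,dt=0$. Also $\oint gF\,dt=\oint g(Y-v)\,dt=0$ and $\oint gx\,dt=\oint Y\,dx=\oint v^2dt$. Multiplying (\ref{rel}) by $g$ therefore gives
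\begin{equation}\label{id}
\oint g^2\,dt=\kappa\oint v^2\,dt .
\end{equation}
So there are no cycles or saddle loops if $\kappa\le0$.

Next, $z=Y-\delta x$ satisfies $\dot z=-g-\delta v$ and $\ddot z=\delta g-\kappa v$. By (\ref{id}), $\oint\ddot z^2dt=\kappa\oint\dot z^2dt>0$ on a cycle. Wirtinger's inequality for $\dot z$ shows that a cycle of period $2\pi/\omega$ satisfies
\begin{equation}\label{freq}
\omega^2\le\kappa .
\end{equation}

\paragraph{Equilibria.}
If there is more than one equilibrium, then $K>1$, and $g$ increases, decreases and increases again. Its zeros are $e_-\le e_0\le e_+$, where a double zero is listed twice. They satisfy $e_-<0<e_+$ and $Kf'(e_0)\ge1$. If they are distinct, $e_0$ is a saddle.

In the rest of this subsection and in the next two, we assume one of the following:
\begin{itemize}
\item[(M)] there is more than one equilibrium, and $\kappa>0$;
\item[(Z)] $f$ is odd, $I=0$, $K\le1$ and $a>1+\alpha$. Here we put $e_-=e_0=e_+=0$.
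\end{itemize}
In both cases $\kappa>0$ and $F'(e_0)<0$. The function $F'$ has exactly two zeros $c_-<0<c_+$ and is negative between them. The function $F$ is strictly convex on $x>0$. Also $g<0$ on $(e_0,e_+)$ and $g>0$ on $(e_+,\infty)$.

A cycle has $g>0$ at its right turning point and $g<0$ at its left one. Hence it is either \emph{large}, surrounding all equilibria, or \emph{small}, lying on one side of the line $x=e_0$ and surrounding $e_+$ or $e_-$ alone. The reflection $x\mapsto-x$, with $f(x)\mapsto-f(-x)$ and $I\mapsto-I$, preserves (H). It is therefore enough to study $x\ge e_0$.

\paragraph{Arcs.}
Consider an arc of an orbit that leaves a line $x=\xi$, turns once at $(X,0)$, and returns to that line. Suppose that $F'$ does not vanish on it, except possibly at $x=\xi$. Put
\[
w=|F(x)-F(\xi)|,\qquad W=w(X),\qquad \gamma(w)=\operatorname{sgn}(X-\xi)\,\frac{g(x)}{|F'(x)|}.
\]
Let $p(w)$ be the speed $|v|$ on the branch where $(X-\xi)F'v>0$, and let $q(w)$ be the speed on the other branch. Then (\ref{lie}) gives
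\begin{equation}\label{arc}
pp'=-p-\gamma,\qquad qq'=q-\gamma,\qquad p(W)=q(W)=0 .
\end{equation}
We set
\[
\tau(w)=\int_w^W\Big(\frac1p+\frac1q\Big)\,dw .
\]
Then $\tau(0)$ is the integral of $|F'|\,dt$ over the arc.

\subsection{Number of large cycles}

Suppose that the orbit from $(e_0,\sqrt{2Z})$ returns to the line $x=e_0$, first at $(e_0,-\sqrt{2\Pi_+(Z)})$. This defines an increasing map $\Pi_+$. Such a half-orbit turns only once, since a second turn would trap it in $x>e_0$. Its turning point $X>e_+$, and its speeds at each $x$, increase with $Z$.

If one half-orbit returns, so do all those with larger $Z$. Indeed, they are bounded, and the region outside the first half-orbit in $x\ge e_0$ contains no equilibrium or cycle. So the domain of $\Pi_+$ is an open half-line or is empty. Liouville's formula gives
\[
\Pi_+'(Z)=\exp\Big(-\int F'\,dt\Big),
\]
with the integral taken over the half-orbit. We show that this integral is strictly increasing in $X$.

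\paragraph{A scaling comparison.}
Suppose that $\gamma>0$ in (\ref{arc}) and that $\gamma(w)/w$ is strictly decreasing. For $0<s\le1$, the functions $\zeta(s)=p(Ws)^2/(2W^2)$ and $\zeta(s)=q(Ws)^2/(2W^2)$ solve
\[
\zeta'=\mp\sqrt{2\zeta}-\gamma(Ws)/W,\qquad \zeta(1)=0 .
\]
Increasing $W$ strictly decreases $\gamma(Ws)/W$. It therefore decreases $\zeta$ just below $s=1$. The two solutions cannot meet at a smaller $s$, because their derivatives would have the wrong order at the first meeting point. Now $\tau(0)$ is the sum of the two integrals $\int_0^1(2\zeta)^{-1/2}ds$, so it is strictly increasing in $W$. In the same way, $\tau(0)$ is strictly decreasing in $W$ if $\gamma/w$ is strictly increasing.

\paragraph{The outer part of the half-orbit.}
If $X>c_+$, cut the half-orbit at $\xi=\max(c_+,e_+)$. By (\ref{rel}),
\[
\frac\gamma w=\frac1{F'(x)}\Big(\delta+\frac{g(\xi)}w+\kappa\,\frac{x-\xi}w\Big).
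\]
Here $g(\xi)\ge0$ and $F$ is strictly convex. So both factors are positive and strictly decreasing. The contribution $\tau(0)$ of $x>\xi$ thus increases with $X$.

If $e_+<X<c_+$, cut at $\xi=e_+$. Now $w=F(\xi)-F(x)$, and
\[
\frac\gamma w=\frac1{|F'(x)|}\Big(-\delta+\kappa\,\frac{x-\xi}w\Big).
\]
Both factors are positive and strictly increasing. The contribution is $-\tau(0)$, which again increases with $X$.

\paragraph{The inner part.}
On a strip where $F'<0$, each branch contributes $\int F'\,dx/|v|$, which increases with the speed. If $e_+\le c_+$, this covers all of $e_0<x<\xi$. Continuity then takes care of the single value $X=c_+$.

Let $e_+>c_+$. Then $\delta>0$, and (\ref{rel}) gives $\delta(F(e_0)-F(e_+))=\kappa(e_+-e_0)>0$. Hence $F(x_1)=F(e_+)$ for some $x_1\in(e_0,c_+)$. On $(e_0,x_1)$ one has $F'<0$. On $(x_1,e_+)$, both $g$ and $\Phi=F-F(e_+)$ are negative.

On this last strip, $v+\Phi$ has the sign of $v$. This is clear on the lower branch. On the upper branch, $v+\Phi$ is positive at $x_1$ and has time derivative $-g>0$. Furthermore,
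\[
\frac d{dt}\ln\frac v{v+\Phi}=-F'-\frac{g\Phi}{v(v+\Phi)},
\]
and the logarithm vanishes at $x_1$ and at $e_+$. So each branch contributes
\[
-\int_{x_1}^{e_+}\frac{g\Phi}{v^2\,|v+\Phi|}\,dx .
\]
Since $g\Phi>0$, this increases with the speed.

\paragraph{The return map.}
We have shown that \emph{$\Pi_+$ is strictly concave}. So is the corresponding map $\Pi_-$ for $x\le e_0$, and hence so is $\Pi=\Pi_-\circ\Pi_+$. Large cycles are the fixed points of $\Pi$.

If $\Pi(Z)\ge Z$, the orbit crosses $x=e_0$ at arbitrarily late times with $v^2/2\ge Z$. Since all orbits enter one bounded set, $\Pi(Z)<Z$ for large $Z$ in the domain. This leaves four possibilities for the large cycles:
\begin{itemize}
\item there is none;
\item there is one, and it is semistable;
\item there is one, hyperbolic and attracting, denoted by $S$;
\item there are two, both hyperbolic, the inner repelling and the outer attracting, denoted by $US$.
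\end{itemize}

\subsection{Uniqueness of small cycles}

Assume (M) and $e_0<e_+$, so that $g'(e_+)>0$. For $k>0$ put $h_k=g-kF'$. Then $h_k(\pm\infty)=\pm\infty$, $h_k(e_0)>0$, and
\[
h_k'=\alpha(1-Kf')+kaf'',\qquad h_k''=kaf''\Big(\frac{f'''}{f''}-\frac{\alpha K}{ka}\Big).
\]
Since $\ln|f''|\to-\infty$ at $0$, the monotone function $f'''/f''$ tends to $\pm\infty$ as $x\to0^\pm$. By (H), $h_k'$ therefore increases, decreases and increases again, where the first and last intervals may be absent. It is positive near $-\infty$, and hence on the whole first interval. Consequently, \emph{$h_k'$ has at most two zeros}, and $h_k$ has at most three.

\paragraph{The case $e_+\le c_+$.}
We claim that
\[
\frac g{F'}(x_1)<\frac g{F'}(x_2)\qquad\text{whenever } e_0<x_1<c_+<x_2 .
\]
Otherwise, take $k=(g/F')(x_2)>0$. Then $h_k(e_0)>0$, $h_k(x_1)\le0$, $h_k(c_+)\ge0$ and $h_k(x_2)=0$. By the mean value theorem, $h_k'$ is positive, negative, nonnegative, nonpositive and positive at five successive points. It then has three zeros, a contradiction.

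Now let $k$ be the supremum of $g/F'$ on $(e_0,c_+)$. It is positive and finite, and $h_k\ge0$ on $(e_0,\infty)$ by the claim. The function $\Psi=(v+k)e^{-(v+F)/k}$ satisfies
\[
\dot\Psi=k^{-1}h_k\,v\,e^{-(v+F)/k}.
\]
Suppose that an orbit makes a full turn in $x>e_0$, from $(c_+,v_0)$ to $(c_+,v_1)$, with $v_0,v_1>0$. Let $v_{\rm up}>0>v_{\rm low}$ be its two branches. The change of $\Psi$ is
\[
\frac1k\int h_k\,e^{-F/k}\big(e^{-v_{\rm up}/k}-e^{-v_{\rm low}/k}\big)\,dx<0 .
\]
On the line $x=c_+$, the function $\Psi$ decreases for $v>0$. Hence $v_1>v_0$.

Every cycle satisfies $\oint F'v^2dt=0$, so a small cycle around $e_+$ must cross $x=c_+$. There is thus no such cycle in this case. Moreover, $e_+$ is a repeller. For $e_+<c_+$ this follows from its eigenvalues, and for $e_+=c_+$ from $v_1>v_0$.

\paragraph{The case $e_+>c_+$.}
Here $e_+$ is a hyperbolic attractor. Since $h_k(c_+)=g(c_+)<0$, the function $h_k$ has exactly one zero in each of $(-\infty,e_0)$, $(e_0,c_+)$ and $(c_+,\infty)$. This holds for every $k>0$. It follows that $g/F'$ is positive and strictly increasing on $(e_0,c_+)$ and on $(e_+,\infty)$. It is negative on $(c_+,e_+)$.

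Cut a small cycle along $x=c_+$ into a right arc and a left arc. On both arcs $\gamma=g/F'$ and $p$ is the upper speed. The arcs share the values $p(0)$ and $q(0)$. On each arc define
\[
\rho=p+q,\qquad \theta=\frac{p-q}{p+q}.
\]
By (\ref{arc}), $(p^2-q^2)'=-2\rho$, so $0<\theta<1$ for $w<W$. Take $\tau$ as the independent variable, which runs outwards from the turning point. Since $dw/d\tau=-pq/\rho$, equations (\ref{arc}) become
\[
\frac{d\rho}{d\tau}=\gamma,\qquad \frac{d\theta}{d\tau}=\frac{1-\theta^2}2-2\theta\,\frac\gamma\rho .
\]
For constant $\gamma$ one has $\gamma/\rho=1/\tau$. The second equation then has the solution
\[
\Lambda(\tau)=\coth\frac\tau2-\frac2\tau ,
\]
which is bounded and strictly increasing. With $\mu=\tau^2\exp\int_0^\tau\frac12(\theta+\Lambda)$, subtraction gives
\begin{equation}\label{lang}
\frac d{d\tau}\big[\mu\,(\theta-\Lambda)\big]=2\mu\theta\Big(\frac1\tau-\frac\gamma\rho\Big),
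\end{equation}
and the bracket vanishes at $\tau=0$.

On the left arc, $\gamma$ strictly increases with $\tau$, so $\rho=\int_0^\tau\gamma<\tau\gamma$. On the right arc, $\gamma$ strictly decreases with $\tau$ while it is positive, and it is nonpositive afterwards. So $\rho>\tau\gamma$ there.

Let $\tau_L$ and $\tau_R$ be the values of $\tau(0)$ on the two arcs, and let $\theta_0$ be the common value of $\theta$ at $w=0$. Integrating (\ref{lang}) on each arc gives
\[
\Lambda(\tau_R)<\theta_0<\Lambda(\tau_L).
\]
Thus $\tau_R<\tau_L$, and the multiplier $e^{\tau_L-\tau_R}$ of the cycle exceeds one.

So every small cycle is hyperbolic and repelling. Two such cycles around $e_+$ would bound an annulus without equilibria, and this annulus would contain a cycle that is not repelling. Hence \emph{there is at most one small cycle around $e_+$}.

\subsection{Phase portraits with several equilibria}

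Suppose that there are three equilibria. By Subsection 3.3, an outer equilibrium has one of three types:
\begin{itemize}
\item[$s$:] a hyperbolic attractor with no small cycle;
\item[$sU$:] a hyperbolic attractor inside one repelling small cycle;
\item[$u$:] a repeller with no small cycle.
\end{itemize}
If $\kappa\le0$, the type is $s$, because $F'\ge(1+\alpha)(1-Kf')>0$ at $e_\pm$.

Follow the unstable separatrix of $e_0$ that enters $x>e_0$. It cannot tend to a repelling cycle. By the Poincar\'e--Bendixson theorem, exactly one of the following holds:
\begin{itemize}
\item[(A)] it stays in $x>e_0$ and tends to $e_+$;
\item[(B)] it forms a homoclinic loop in $x\ge e_0$;
\item[(C)] it crosses the line $x=e_0$ at some $v<0$.
\end{itemize}

A loop requires $\kappa>0$, so its saddle has positive trace $-F'(e_0)$. Such a loop repels on its inner side [Perko, 2001]. If $e_+$ had type $sU$ or $u$, the loop would then enclose a cycle that is not repelling. Case (A) is clearly impossible for these two types as well.

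Conversely, assume (C) and let $e_+$ be an attractor. The separatrix and the line $x=e_0$ bound a backward invariant region with no loop in it. A stable separatrix of $e_0$ lies in this region, so it must come from a small cycle. Hence \emph{case (C) holds exactly when $e_+$ has type $sU$ or $u$}.

In case (C), $\Pi_+$ is defined for all $Z>0$, and $\Pi_+(0^+)>0$. If (C) holds on both sides, then $\Pi(0^+)>0$. By concavity, the large cycles are then $S$. In particular, two small cycles never coexist with two large ones.

In case (A), orbits with small $Z$ follow the separatrix to $e_+$. So the domain of $\Pi_+$ is bounded away from zero. Its range contains $(0,\Pi_+(Z))$ for every $Z$ in the domain. Indeed, a backward orbit starting on the line inside a half-orbit must meet the line again: it cannot come from $e_+$, from the saddle, or from a small cycle or loop. If (A) holds on both sides, it follows that $\Pi(Z)<Z$ near the left end of the domain of $\Pi$. The large cycles are then not $S$.

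When there are only two equilibria, there is at most one small cycle. We have thus proved the following. \medskip

{\bf THEOREM 2:} Let $f$ satisfy (H), and let $a,\alpha,\beta>0$ and $I$ be such that system (\ref{one}) has more than one equilibrium. Then it has at most three cycles, and at most one of them is attracting. Each outer equilibrium has at most one small cycle, which is hyperbolic and repelling. There are at most two large cycles.

If there are three equilibria, no homoclinic loop and no semistable cycle, then the configuration is, up to reflection, one of the following eleven:
\begin{center}
\begin{tabular}{ll}
\hline
types of the outer equilibria & large cycles\\ \hline
$(s,s)$ & none, or $US$\\
$(s,sU)$, $(s,u)$ & none, $S$, or $US$\\
$(sU,sU)$, $(sU,u)$, $(u,u)$ & $S$\\ \hline
\end{tabular}
\end{center}

The model of [Treskov \& Volokitin, 2001] is affinely equivalent to (\ref{one}) with $\alpha=1$ and $f=\tanh$. The eleven configurations are exactly the portraits numbered 1--11 there.

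\subsection{Global bifurcation for zero input}

Let $f$ be odd and $I=0$. Then $\Pi_-=\Pi_+$. Since $\Pi_+$ is increasing, large cycles are the fixed points of $\Pi_+$.

\paragraph{One equilibrium.}
Let $K\le1$, and put $G(x)=\int_0^xg$. The function $H=v^2/2+G(x)$ is positive definite, and $\dot H=-F'v^2$. If $a\le1+\alpha$, then $F'>0$ for $x\neq0$, so the origin is globally asymptotically stable.

If $a>1+\alpha$, we are in case (Z). Now $H$ increases in the strip $|x|<c_+$. No other orbit approaches the origin, so each of them keeps crossing $x=0$, and $\Pi_+$ is defined for all $Z>0$. A half-orbit that ends with $H<G(c_+)$ lies in this strip, as one sees by following it backwards. Hence $\Pi_+(Z)>Z$ for $Z<G(c_+)$. By concavity, $\Pi_+$ has exactly one fixed point, which is hyperbolic and attracts every $Z>0$. (Uniqueness in this case also follows from [Levinson \& Smith, 1942].)

\paragraph{Three equilibria.}
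Let $K>1$, so that the equilibria are $0$ and $\pm e$. Fix $\alpha$ and $K$, and vary $a>K$, with $\beta=\alpha(a-K)$. Then $g$ is fixed, and the derivative of the field (\ref{lie}) with respect to $a$ is $(0,f'(x)v)$. This is a rotated family in the sense of [Duff, 1953].

For $a'>a$, the field with parameter $a'$ crosses every arc of the field with parameter $a$ outwards. The slopes of the separatrices at the saddle are its eigenvalues, and both increase with $a$. So the unstable separatrix moves outwards, and the stable one moves inwards. This has two consequences:
\begin{itemize}
\item the domain of $\Pi_+$ does not shrink as $a$ increases, and $\Pi_+(Z)$ strictly increases;
\item if (B) or (C) holds at $a$, then (C) holds at every $a'>a$.
\end{itemize}

Cases (A) and (C) are open conditions on the parameters. By Subsection 3.4, (A) holds for $a\le(1+\alpha)K$. Case (C) holds for $a\ge a_H=(1+\alpha)/f'(e)$, which is the range where $e$ is a repeller. Hence (B) holds at exactly one value $a_L$ between these two, with (A) below it and (C) above it. Small cycles exist exactly for $a_L<a<a_H$, and the large cycles are $S$ for $a>a_L$.

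At $a=a_L$, all half-orbits pass outside the loop and return. As $Z\to0$, they spend unbounded time near the saddle, where $F'<0$, and bounded time elsewhere. So $\Pi_+'(Z)\to\infty$. Thus $\Pi_+(Z)>Z$ for small $Z$, and the large cycles are again $S$.

Consider the set of $a$ for which $\Pi_+(Z)>Z$ for some $Z$. It is open and upward closed. It contains $a_L$, and it contains no $a\le(1+\alpha)K$. So it is a half-line $(a_F,\infty)$ with $a_F<a_L$. For $a<a_F$ there is no large cycle, because $\Pi_+$ strictly increases with $a$. For $a_F<a<a_L$, case (A) holds, so the large cycles are $US$.

It remains to treat $a=a_F$. For $a\in(a_F,a_L)$, the compact intervals $\{Z:\Pi_+(Z)\ge Z\}$ are nested, so they have a common point $Z_*>0$. Suppose that the orbit from $Z_*$ does not return when $a=a_F$. Then it tends to $e$ or to the saddle. For nearby $a$, it either fails to return or returns with arbitrarily small speed. This contradicts the choice of $Z_*$. By continuity, $\Pi_+(Z_*)\ge Z_*$ at $a_F$. Since $\Pi_+(Z)\le Z$ everywhere at this parameter, $Z_*$ gives a semistable cycle. By (\ref{id}), $a_F>(1+\alpha)K$.

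The bifurcation diagram is therefore as follows. \medskip

{\bf THEOREM 3:} Let $f$ be odd and satisfy (H). Let $I=0$ and $K=a-\beta/\alpha$.

(i) Suppose $K\le1$. If $\alpha\ge a-1$, the origin of (\ref{one}) is globally asymptotically stable. If $\alpha<a-1$, there is exactly one cycle. It is hyperbolic and attracts every orbit other than the origin.

(ii) Suppose $K>1$, and let $e>0$ solve $e=Kf(e)$. There are numbers
\[
(1+\alpha)K<a_F<a_L<a_H=\frac{1+\alpha}{f'(e)},
\]
depending only on $\alpha$, $K$ and $f$, such that the cycles are exactly these:
\begin{center}
\begin{tabular}{llll}
\hline
 & $\pm e$ & small cycles & large cycles\\ \hline
$a<a_F$ & attracting & none & none\\
$a=a_F$ & attracting & none & one semistable\\
$a_F<a<a_L$ & attracting & none & $US$\\
$a=a_L$ & attracting & none (two homoclinic loops) & $S$\\
$a_L<a<a_H$ & attracting & two repelling & $S$\\
$a\ge a_H$ & repelling & none & $S$\\ \hline
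\end{tabular}
\end{center}
In particular, the bound of three in Theorem 2 is attained for every $\alpha$ and every odd $f$ satisfying (H).

\subsection{Two examples}

The example in [Li et al., 2005] has $f=\tanh$, $a=1.6$, $\beta=0.5$ and $I=0$. Its Hopf value is $\alpha=0.6$, and $K\le1$ exactly when $\alpha\le5/6$. By Theorem 3, there is a unique cycle for every $0<\alpha<0.6$, and it attracts all orbits other than the origin. This includes the value $\alpha=0.02$ simulated in that paper, far from the Hopf point. For $0.6\le\alpha\le5/6$, the origin attracts all orbits. For $\alpha>5/6$, there are three equilibria and $\kappa<0$, so every orbit tends to one of them.

The second example shows that \emph{no bound on the number of cycles holds under (H) when the equilibrium is unique and the input is nonzero}. Fix $\alpha>0$ and an integer $N$. Choose a smooth function $\ell$ on $(0,\infty)$ with $\ell'<0$. Let it equal $2(1-x)$ near $x=1$, and $1/x-x$ outside a small neighborhood of $1$. Define an odd function $f_0$ by $f_0'''/f_0''=\ell$, $f_0'(0)=1$ and $f_0'(\infty)=0$. It satisfies (H), and $f_0''$ is even about $x=1$ near that point.

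Take $a=(1+\alpha)/f_0'(1)$, $\beta=a\alpha$ and $I=1$. Then $K=0$, and both $F'$ and $g=\alpha(x-1)$ are locally odd about $x=1$. By reversibility, the unique equilibrium is a center.

Now replace $f_0$ by $f_0+\eta\chi$. Here $\chi$ is smooth, odd and supported near $\pm1$, with $\chi'=\sum_{j=0}^Nm_j(x-1)^{2j}$ near $1$. For small $\eta$, (H) still holds, and $g$ is unchanged. Up to a positive factor, the displacement of the orbit of amplitude $r$ is
\[
\eta\sum_{j=0}^Nm_j\oint\exp\Big(\int_0^tF'\,dt'\Big)(x-1)^{2j}v^2\,dt+O(\eta^2),
\]
where the integrals are taken along the orbits of the center. The $j$th integral is positive and of exact order $r^{2j+2}$. With alternating signs and $|m_0|\ll\dots\ll|m_N|$, the sum changes sign $N$ times at small $r$. These sign changes persist for small $\eta\ne0$. The system is analytic near the equilibrium, so they give $N$ limit cycles.

\section{Chaos in an excited tabu learning single neuron model}

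From now on, $f$ is odd and $\beta>\alpha^2$. Keep $\alpha$ and $\beta$ fixed, take $I=0$, and vary $a>1+\beta/\alpha$, so that $K>1$.

As $a\downarrow1+\beta/\alpha$, one has $e\to0$ and $a_H\to1+\alpha<1+\beta/\alpha$. So case (C) holds near this endpoint. At $a=(1+\alpha)\beta/\alpha^2$ one has $\kappa=0$, and case (A) holds. Let $a_*$ be the first value at which (C) fails. Since (A) and (C) are open, system (\ref{one}) has a homoclinic solution $Q(t)$ at $a=a_*$.

Let $A(t)$ be the Jacobian matrix of (\ref{one}) along $Q$. The function
\[
\psi(t)=(\psi_1,\psi_2)=\mathrm{const}\cdot\exp\Big(-\int_0^t\operatorname{tr}A\Big)\,\dot Q(t)^\perp,\qquad|\psi(0)|=1,
\]
solves $\dot\psi=-A^{T}\psi$ and decays exponentially as $t\to\pm\infty$. Its first equation is $\dot\psi_1=(1-a_*f')\psi_1+\beta f'\psi_2$, so $\psi_1\not\equiv0$. Therefore
\[
\hat\psi(\omega)=\int_{-\infty}^\infty\psi_1(t)e^{i\omega t}\,dt
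\]
is analytic in a strip around the real axis and is not identically zero. Its real zeros form a set $\Omega$ with no finite accumulation point.

For the input $I=\epsilon\sin\omega t$, the Melnikov function is
\[
\int_{-\infty}^\infty\psi_1(t)\sin\omega(t+t_0)\,dt=\operatorname{Im}\big(e^{i\omega t_0}\hat\psi(\omega)\big).
\]
It has simple zeros in $t_0$ if $\omega>0$ and $\omega\notin\Omega$. A simple zero gives a transverse homoclinic point of the period map for all small $\epsilon\ne0$ [Palmer, 1984]. By the Smale--Birkhoff theorem, an iterate of a map with such a point has a \emph{horseshoe}: a hyperbolic invariant set on which it is conjugate to a full shift [Guckenheimer \& Holmes, 1983]. We obtain: \medskip

{\bf THEOREM 4:} Let $f$ be odd and satisfy (H), and let $\beta>\alpha^2$. There is a weight $a_*$ with the following property. For every $\omega>0$ outside a discrete set, the neuron (\ref{one}) with $a=a_*$ and $I=\epsilon\sin\omega t$ has a horseshoe for all sufficiently small $\epsilon\ne0$.

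\section{Chaos in a two-neuron model with a linear proximity function}

Consider (\ref{net}) with two neurons, zero inputs, and the symmetric matrix
\[
T=\left[\begin{array}{cc}a&\epsilon\\ \epsilon&b\end{array}\right].
\]
The weight $a$ will be close to $a_*$, and $b$ will make the second neuron oscillate.

\paragraph{The second neuron.}
At $b=1+\alpha$, the uncoupled second neuron has eigenvalues $\pm i\omega_0$, where $\omega_0^2=\beta-\alpha^2$. Its trace $b-1-\alpha$ crosses zero transversally. The Hopf theorem [Hassard et al., 1981] gives a continuous family of cycles whose frequencies $\omega$ tend to $\omega_0$.

Here $K<1$. By Theorem 3(i), these cycles have $b>1+\alpha$ and are hyperbolic and attracting. By (\ref{freq}),
\[
\omega^2\le(1+\alpha)\beta/b-\alpha^2<\omega_0^2 .
\]
So their frequencies fill an interval. Fix $b$ so that its cycle $\Gamma$ has frequency $\omega\notin\Omega$, and let $U(t)$ be the state $u_2$ along $\Gamma$.

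The derivative of $f(U(t))$ changes sign exactly twice per period. Some trigonometric polynomial of degree one changes sign at the same two points, and its product with this derivative has nonzero integral. Since the derivative has mean zero, the first Fourier coefficient of $f(U)$ is nonzero. The first Fourier coefficient of
\[
M(t_0)=\int_{-\infty}^\infty\psi_1(t)\,f\big(U(t+t_0)\big)\,dt
\]
is this coefficient multiplied by $\hat\psi(\omega)$. Hence $M$ is not constant. Choose $t_*$ with $M'(t_*)\ne0$ and $\nu=M(t_*)\ne0$.

\paragraph{The splitting function.}
For $\epsilon=0$, the orbit $\{0\}\times\Gamma$ is hyperbolic. Its unstable manifold has dimension two, and its stable manifold has dimension three. These objects persist and depend smoothly on $(a,\epsilon)$ near $(a_*,0)$.

Take the section $(u_1,J_1)=Q(0)+\sigma\psi(0)$, with coordinates $\sigma$ and $z=(u_2,J_2)$. The unstable manifold meets it in a closed curve $(\sigma^u(t_0),z^u(t_0))$, parametrized so that $z^u(t_0)=\Gamma(t_0)$ when $\epsilon=0$. The stable manifold meets it in a graph $\sigma=\sigma^s(z)$ over a neighborhood of $\Gamma$. A simple zero in $t_0$ of the smooth function
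\[
\Delta(t_0,a,\epsilon)=\sigma^u(t_0)-\sigma^s\big(z^u(t_0)\big)
\]
is a transverse homoclinic orbit.

For $\epsilon=0$, $\Delta$ equals the splitting $d(a)$ of the separatrices of the first neuron. One has $d(a_*)=0$. For $a$ slightly below $a_*$, case (C) holds, so $d(a)\ne0$.

To compute $\partial_\epsilon\Delta$ at $(a_*,0)$, take the orbit from $(\sigma^u,z^u)$ for $t\le0$, and the orbit from $(\sigma^s(z^u),z^u)$ for $t\ge0$. On each half-line, the first neuron solves the planar system with a bounded perturbation of size $O(\epsilon)$. It stays near the hyperbolic saddle for large $|t|$, so it is uniformly $O(\epsilon)$-close to $Q(t)$. Its derivative $\xi$ with respect to $\epsilon$ is therefore bounded on that half-line, and it solves
\[
\dot\xi=A(t)\xi+\big(f(U(t+t_0)),\,0\big)^T .
\]
The variation of the second neuron does not appear, because it is multiplied by $\epsilon$. Thus $\frac d{dt}(\psi\cdot\xi)=\psi_1(t)f(U(t+t_0))$. Integration over the two half-lines gives $\partial_\epsilon\Delta(t_0,a_*,0)=M(t_0)$.

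Consequently,
\[
\Delta=d(a)+\epsilon\tilde M(t_0,a,\epsilon),
\]
where $\tilde M$ is smooth and $\tilde M(t_0,a_*,0)=M(t_0)$. Put $\epsilon=-d(a)/\nu$ and let $a\uparrow a_*$. Then $\epsilon\ne0$, $\epsilon\to0$, and $\Delta/\epsilon\to M-\nu$ in $C^1$. So $\Delta$ has a simple zero near $t_*$.

Together with Theorem 1, this proves that the threshold is exact. \medskip

{\bf THEOREM 5:} Let $f$ be odd and satisfy (H). For fixed $\alpha,\beta>0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\beta>\alpha^2$;
\item[(ii)] some network (\ref{net}) with symmetric weights has a solution that does not approach the set of equilibria;
\item[(iii)] some two-neuron network (\ref{net}) with symmetric weights and zero inputs has a transverse homoclinic orbit to a hyperbolic cycle, and hence a suspended horseshoe.
\end{itemize}
In (iii), the coupling $T_{12}$ can be taken arbitrarily small, and the horseshoe persists under small changes of all parameters. Two is the least possible number of neurons, since an autonomous single neuron is planar.

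\section{Conclusions}

A tabu learning neuron satisfying (H) has at most three cycles whenever it has several equilibria. Its generic configurations with three equilibria all belong to the conjectured list of eleven. For an odd activation function and zero input, its cycles have been determined for all parameters. For symmetric networks, the learning rate $\beta=\alpha^2$ is the exact boundary between guaranteed convergence and possible chaos.

Three questions are not settled here. For a unique equilibrium and nonzero input, no bound holds in the class (H), and the conjectured bound of three for $\tanh$ itself is not proved. The horseshoes are not attractors, so they do not confirm the particular chaotic attractors simulated in [Li et al., 2005]. Finally, the quadratic proximity function has not been treated.

\section*{References}
\begin{description}
\item Bao, B., Hou, L., Zhu, Y., Wu, H. \& Chen, M. [2020] ``Bifurcation analysis and circuit implementation for a tabu learning neuron model'', {\it AEU Int. J. Electron. Commun.} {\bf 121}, 153235.

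\item Beyer, D.A. \& Ogier, R.G. [1991] ``Tabu learning: A neural network search method for solving nonconvex optimization problems'', {\it Proc. of the IJCNN} (Singapore), 953-961.

\item Cao, C., Chen, H. \& Tang, Y. [2026] ``New criteria for upper bounds on the number of limit cycles in Li\'enard systems'', arXiv:2610.30417.

\item Chen, H. \& Chen, X. [2015] ``Dynamical analysis of a cubic Li\'enard system with global parameters'', {\it Nonlinearity} {\bf 28}, 3535-3562.

\item Coppel, W.A. [1989] ``Some quadratic systems with at most one limit cycle'', {\it Dynamics Reported} {\bf 2}, 61-88.

\item Duff, G.F.D. [1953] ``Limit-cycles and rotated vector fields'', {\it Ann. Math.} {\bf 57}, 15-31.

\item Dumortier, F. \& Li, C. [1996] ``On the uniqueness of limit cycles surrounding one or more singularities for Li\'enard equations'', {\it Nonlinearity} {\bf 9}, 1489-1500.

\item Dumortier, F. \& Rousseau, C. [1990] ``Cubic Li\'enard equations with linear damping'', {\it Nonlinearity} {\bf 3}, 1015-1039.

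\item Giannakopoulos, F. \& Oster, O. [1997] ``Bifurcation properties of a planar system modelling neural activity'', {\it Differential Equations Dynam. Systems} {\bf 5}, 229-242.

\item Guckenheimer, J. \& Holmes, P. [1983] {\it Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York).

\item Hassard, B.D., Kazarinoff, N.D. \& Wan, Y.H. [1981] {\it Theory and Applications of Hopf Bifurcation} (Cambridge University Press, Cambridge).

\item Hopfield, J.J. [1984] ``Neurons with graded response have collective computational properties like those of two-state neurons'', {\it Proc. Natl. Acad. Sci. USA} {\bf 81}, 3088-3092.

\item Khibnik, A.I., Krauskopf, B. \& Rousseau, C. [1998] ``Global study of a family of cubic Li\'enard equations'', {\it Nonlinearity} {\bf 11}, 1505-1519.

\item Levinson, N. \& Smith, O.K. [1942] ``A general equation for relaxation oscillations'', {\it Duke Math. J.} {\bf 9}, 382-403.

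\item Li, C., Chen, G., Liao, X. \& Yu, J. [2005] ``Hopf bifurcation and chaos in tabu learning neuron models'', {\it Int. J. Bifurcation and Chaos} {\bf 15}, 2633-2642.

\item OpenAI [2026] ``Two limit cycles for quintic Li\'enard systems'', preprint, github.com/openai/math.

\item Palmer, K.J. [1984] ``Exponential dichotomies and transversal homoclinic points'', {\it J. Differential Equations} {\bf 55}, 225-256.

\item Perko, L. [2001] {\it Differential Equations and Dynamical Systems}, 3rd ed. (Springer, New York).

\item Treskov, S. \& Volokitin, E. [2001] ``About periodic solutions of a planar system modelling neural activity'', arXiv:math/0111004.

\item Xiao, M. \& Cao, J. [2008] ``Bifurcation analysis on a discrete-time tabu learning model'', {\it J. Comput. Appl. Math.} {\bf 220}, 725-738.

\item Zhu, D., Hou, L., Chen, M. \& Bao, B. [2021] ``FPGA-based experiments for demonstrating bi-stability in tabu learning neuron model'', {\it Circuit World}, doi:10.1108/CW-12-2019-0189.
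\end{description}

\end{document}
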